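\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\lrb}[1]{\llbracket#1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{An $\Omega(n^{1/4})$ Lower Bound for Shortcut Sets\\ in Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shortcut set lowers the diameter of a directed graph by adding edges from its transitive closure. Bodwin and Hoppenworth [FOCS'2023] proved that $O(n)$ shortcuts may leave diameter $\tilde\Omega(n^{1/4})$. For a budget of $O(m)$ shortcuts, which is the relevant one for algorithms with near-linear work, a sequence of papers has raised the exponent from $1/17$ to $2/9$. It has remained open whether this exponent also reaches $1/4$.

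We show that it does. For every $K\ge1$ and every constant $\varepsilon>0$, there are $n$-vertex acyclic graphs of maximum degree $3$ in which any $Kn$ shortcuts leave diameter $\Omega(n^{1/4}/K^{3/4+\varepsilon})$. The proof rests on a small layered graph whose paths choose a direction one digit at a time. Digits are chosen repeatedly instead of being stored, and convexity forces the repetitions to agree. The same graph raises the lower bound for exact hopsets of size $O(m)$ in unweighted graphs from $n^{2/7}$ to $n^{1/3}$, even when the graph is undirected.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many reachability algorithms take a number of rounds proportional to the length of the paths they have to follow. It is therefore natural to ask how much these paths can be shortened by adding a few edges. Thorup~\cite{Thorup} posed this question in terms of \emph{shortcut sets}, which underlie much of the work on parallel reachability~\cite{UY,Fineman,JLS}.

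Let $G$ be a directed graph with $n$ vertices and $m$ edges. A shortcut set is a set $H$ of pairs $(u,v)$ such that $u$ reaches $v$ in $G$. Its \emph{diameter} is the largest finite distance in $G\cup H$. The goal is to make the diameter small under a budget on $|H|$. Two budgets have received most of the attention.

\paragraph{Shortcut sets of size $O(n)$.}
Kogan and Parter~\cite{KP} showed that every graph has a shortcut set of size $O(n)$ and diameter $\tilde O(n^{1/3})$.\footnote{$\tilde O$ and $\tilde\Omega$ hide polylogarithmic factors.} The best lower bound is $\tilde\Omega(n^{1/4})$, by Bodwin and Hoppenworth~\cite{BH}. Their construction was simplified by Vassilevska Williams, Xu and Xu~\cite{VXX}.

\paragraph{Shortcut sets of size $O(m)$.}
An algorithm with near-linear work can afford about $m$ shortcuts, and Thorup's original conjecture concerned this budget. Hesse~\cite{Hesse} refuted the conjecture with a lower bound of $\Omega(n^{1/17})$. The exponent was improved to $1/11$ by Huang and Pettie~\cite{HP}, to $1/8$ by Lu, Vassilevska Williams, Wein and Xu~\cite{LVWX}, to $1/5$ in~\cite{VXX}, and to $2/9$ by Hoppenworth, Xu and Xu~\cite{HXX}. The last bound is the state of the art; see~\cite{Reviving,Test}. In the form quoted in~\cite{Test}, it says that $m^{1+\alpha}$ shortcuts may leave diameter $n^{2/9-O(\alpha)}$.

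Throughout this history, the bound for $O(m)$ has trailed the bound for $O(n)$. The graphs behind the exponent $1/4$ resist a larger budget only when their degree grows with that budget.

\paragraph{Exact hopsets.}
An exact hopset is the analogue of a shortcut set that must preserve distances. In weighted graphs, the optimal hopbound for size $O(n)$ is $\tilde\Theta(\sqrt n)$~\cite{UY,BH}. In unweighted graphs the best lower bound we know of is $\Omega(n^{2/7})$, for size $O(m)$ and directed graphs~\cite{HXX}.

\subsection{Our Results}

We close the gap between the lower bounds for the two budgets. The degree of a vertex in a directed graph is the sum of its in-degree and out-degree.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $K\ge1$, there is an $n$-vertex directed acyclic graph of maximum degree at most $3$, with $m$ edges, in which every shortcut set of size at most $Km$ has diameter
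$$\Omega\!\left(n^{1/4}/K\right).$$
\end{theorem}

In particular, $O(m)$ shortcuts may leave diameter $\Omega(n^{1/4})$, and $m^{1+\alpha}$ shortcuts may leave diameter $\Omega(n^{1/4-\alpha})$. So an algorithm that adds $m^{1+o(1)}$ shortcuts and then runs a breadth-first search needs depth $n^{1/4-o(1)}$, even on graphs of bounded degree.

Theorem~\ref{thm:main} follows from a finer tradeoff between size and diameter.

\begin{theorem}\label{thm:tradeoff}
Fix an integer $d\ge1$ and a constant $\varepsilon>0$. For every $n\ge2$ and $K\ge1$, there is an $n$-vertex directed acyclic graph of maximum degree at most $3$ in which every shortcut set of size at most $Kn$ has diameter
$$\Omega_{d,\varepsilon}\!\left(\left(\frac{n^d}{K^{d+2+\varepsilon}}\right)^{1/(d+1)^2}\right).$$
\end{theorem}

The case $d=1$ gives $\Omega(n^{1/4}/K^{3/4+\varepsilon})$. Larger values of $d$ are better for larger budgets. For example, $d=\lceil4/\alpha\rceil$ and $\varepsilon=1$ show that $n^{2-\alpha}$ shortcuts may leave diameter $n^{\Omega(\alpha^2)}$. This is a degree-$3$ form of results in~\cite{Hesse,VXX}.

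\paragraph{Consequences for exact hopsets.}
A variant of the construction improves the exponent $2/7$ of~\cite{HXX}, and does so without edge directions.

\begin{theorem}\label{thm:hopset}
Fix a constant $\varepsilon>0$. For every $n\ge2$ and $K\ge1$, there is an unweighted undirected $n$-vertex graph of maximum degree at most $3$ in which every exact hopset of size at most $Kn$ has hopbound
$$\Omega_\varepsilon\!\left(n^{1/3}/K^{1+\varepsilon}\right).$$
The same bound holds for unweighted directed acyclic graphs.
\end{theorem}

\subsection{Technical overview}

\paragraph{The proof template.}
The outer structure of the proof comes from~\cite{BH,VXX}. Start with a layered graph whose edges have labels $(x,y)\in\mathbb Z^2$. Lift it to the plane, so that crossing an edge translates the current position by its label. If a path is the only minimizer of $y-\theta x$ for some slope $\theta$, then each of its lifts is the only path between its endpoints. These lifts are the \emph{critical paths}.

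In the simplest instance there are $L$ steps, and step $t$ offers the labels $(0,0)$ and $(1,\sigma_t)$, where $\sigma_t<L$ is a threshold. The best path takes the second label exactly when $\sigma_t<\theta$. Positions range over a box of size $O(L)\times O(L^2)$, so the lift has $\Theta(L^4)$ vertices. With $L$ slopes, it also has $\Theta(L^4)$ critical paths. If the thresholds are evenly mixed, a subpath of $g$ steps lies on only $O(L/g)$ critical paths. One shortcut then saves $O(L)$ hops in total, and halving all critical paths takes a number of shortcuts proportional to the number of paths.

\paragraph{Why the template stops at $m$.}
This argument needs many more critical paths than edges. Offering more labels in each step does not help, because a Minkowski sum of polygons has no more vertices than its summands have together. Earlier bounds for the budget $O(m)$ escape by adding a coordinate to the position, which multiplies the numbers of choices. Along a path with $L$ steps, however, the new coordinate has range about $L$, and this lowers the exponent.

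\paragraph{Choosing one digit at a time.}
Our starting point is the layered graph that Kopelowitz, Korin and Roditty~\cite{KKR} use for distance labeling, which builds on~\cite{Hesse,BRR}. A critical path there is described by $k$ digits, and each layer handles a single digit. Every digit is applied twice, and the absence of $3$-term arithmetic progressions forces the two applications to agree. A graph of constant depth and degree at most about $N$ thus offers nearly $N^k$ choices. Their reduction then reads the vector of digits as one number in a large base.

We replace each step of the template by a gadget built on this principle. The gadget has $O(N^2)$ edges and offers $N^k$ choices. The graph of~\cite{KKR} spends one coordinate on each digit, which long paths cannot afford. We fold all the digits into the single slope $\theta$, and the convexity of $u\mapsto u^2$ takes over the role of the progression-free set.

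\paragraph{Folding the digits.}
Write $\theta=s_1w_1+\dots+s_kw_k+\theta_k$ with rapidly decreasing weights $w_j$, and let $\theta_j$ be what remains after the first $j$ terms are removed. The digit $s_j$ is the integer $u$ that minimizes $w_ju^2/2-\theta_{j-1}u$. The difficulty is that $\theta_{j-1}$ depends on all earlier digits, while a vertex has room for only one register $r$ of size $O(N)$.

We build a graph $M_j$ whose cheapest crossing from register value $r$ costs a constant minus $\theta_jr$. It consists of a mirror image of $M_{j-1}$, a step that adds a guess $u$ to the register, and a second copy of $M_{j-1}$. The first copy subtracts $s_{j-1}$ from the register and the second adds it back. The two copies see register values that differ by roughly $u$, and this produces the required term $-\theta_{j-1}u$.

\paragraph{The structure compared to earlier work.}
A graph with many $\theta$-cheapest paths is a hard instance of the parametric shortest path problem. Carstensen~\cite{Carstensen} and Mulmuley and Shah~\cite{MS} showed that the number of such paths can be superpolynomial; see also~\cite{GR}. Placing a graph next to its mirror image is an idea from that literature, and our recursion is a variant of it. We prove our version in full, since we need labels of nearly optimal size and a final threshold that can be moved freely. For $d\ge2$, we let several coordinates share one cost coordinate, in the spirit of~\cite{LVWX,HXX}.

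\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs.}
We write $\lrb N=\{0,\dots,N-1\}$. Asymptotic notation hides factors that depend on the constants $d$, $k$ and $\varepsilon$.

An \emph{exact hopset} for $G$ with \emph{hopbound} $\beta$ is a set $H$ of edges $(u,v)$, each of finite weight $\dist_G(u,v)$, with the following property. Whenever $u$ reaches $v$ in $G$, the graph $G\cup H$ has a path from $u$ to $v$ of length $\dist_G(u,v)$ with at most $\beta$ edges.

\paragraph{Labeled graphs.}
In a \emph{layered} graph, every edge is directed from one layer to the next. In a \emph{labeled} graph, every edge $e$ has a label $(x(e),y(e))\in\mathbb Z^2$. For a slope $\theta$, the cost of $e$ is
$$c_\theta(e)=y(e)-\theta x(e).$$
Labels and costs of paths are sums over their edges.

\paragraph{Bit reversal.}
Let $T=2^\ell$. For an integer $t\ge0$, let $\sigma_t\in\lrb T$ be obtained by reversing the $\ell$-bit representation of $t\bmod T$.

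\begin{observation}\label{obs:reversal}
Let $J$ be a set of $g\ge1$ consecutive nonnegative integers. Call $i,i'\in\lrb T$ equivalent if, for all $t\in J$, we have $\sigma_t\le i$ exactly when $\sigma_t\le i'$. Every equivalence class has at most $\max\{1,4T/g\}$ elements.
\end{observation}

\begin{proof}
Let $2^a$ be the largest power of two not exceeding $\min\{g,T\}$. Divide $\lrb T$ into $2^a$ intervals of length $T/2^a$. The set $J$ contains every residue modulo $2^a$, so each interval contains some $\sigma_t$ with $t\in J$. If $i<i'$ are equivalent, then $\{i+1,\dots,i'\}$ contains no such $\sigma_t$, and hence contains none of the intervals. This is impossible when $g\ge T$. When $g<T$, it gives $i'-i+1\le2T/2^a\le4T/g$.
\end{proof}

\section{Layered Graphs from Repeated Digits}\label{sec:gadget}

This section constructs the gadget. Fix a constant $k\ge1$ and integers $N,T\ge2$. Let
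$$w_j=8T(4N)^{k-j}\quad(0\le j\le k),\qquad W=w_0.$$
A \emph{type} is a pair $(\vec s,i)$ with $\vec s=(s_1,\dots,s_k)\in\lrb N^k$ and $i\in\lrb T$. Its \emph{residuals} are
$$\theta_j=2i+1+\sum_{j'=j+1}^k s_{j'}w_{j'}\quad(0\le j\le k),$$
and its \emph{slope} is $\theta=\theta_0$. We have
\begin{equation}\label{eq:residual}
0<\theta_j<w_j/4\quad(0\le j\le k),\qquad \theta_{j-1}=s_jw_j+\theta_j\quad(1\le j\le k).
\end{equation}
Indeed, $\theta_k<2T=w_k/4$, and $\theta_j<w_j/4$ implies $\theta_{j-1}<Nw_j=w_{j-1}/4$.

\begin{lemma}\label{lem:gadget}
There is an integer $X=\Theta(N^{k+1})$ such that, for every $\sigma\in\lrb T$, there is a labeled layered graph $Q_\sigma$ with the following properties.
\begin{enumerate}
\item It has $O(N^2)$ vertices, at least three layers, and maximum degree at most $3$. Its first layer is a single source of degree $1$, and its last layer is a single sink of degree at most $2$. Every vertex lies on a source--sink path.
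\item Every path $P$ satisfies $\sum_{e\in P}|x(e)|\le X$ and $\sum_{e\in P}|y(e)|\le WX$.
\item For every type, with slope $\theta$, exactly one source--sink path minimizes $c_\theta$. We call it the \emph{canonical path} of the type. If $(\vec s,i)$ and $(\vec s\,',i')$ have the same canonical path, then $\vec s=\vec s\,'$, and $\sigma\le i$ exactly when $\sigma\le i'$.
\end{enumerate}
\end{lemma}

We first describe and analyze the recursive part of the gadget.

\paragraph{Vertices and edges.}
Let $R=kN+1$ and $A=4R+3$. Each layer of the following graphs is a copy of $I=\{-R,\dots,R\}$. For such a graph $M$, let $\alpha M$ denote $M$ with all labels multiplied by $\alpha$. Let $\overline M$ denote $M$ with each vertex $r$ renamed $-r$ and with labels unchanged. Let $M\circ M'$ be obtained by identifying the last layer of $M$ with the first layer of $M'$.

The graph $M_0$ has two layers, and an edge $r\to r$ with label $(r,0)$ for every $r\in I$.

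For $1\le j\le k$, the graph $S_j$ has two layers. For all $r\in I$ and $u\in\lrb N$ with $r+u\in I$, it has an edge $r\to r+u$ with label
$$\Bigl(0,\ (A+1)\,\frac{w_ju^2}{2}+w_jur\Bigr).$$
This edge \emph{guesses} the value $u$ for digit $j$. Finally, let
$$M_j=\bigl(A\,\overline{M_{j-1}}\bigr)\circ S_j\circ\bigl((A+1)\,M_{j-1}\bigr).$$

Thus $M_j$ is a concatenation of $2^{j+1}-1$ scaled, possibly mirrored, copies of $M_0,S_1,\dots,S_j$, and each of these graphs occurs. A path from the first layer to the last is called a \emph{crossing}. It is determined by its first vertex and its guesses.

\paragraph{Cheapest crossings.}
Fix a type $(\vec s,i)$ and set $s_0=0$. An edge that guesses $u$ for digit $j$ has \emph{error} $|u-s_j|$. Let $\err(P)$ be the total error of the guesses on a path $P$.

\begin{lemma}\label{lem:crossing}
For every $0\le j\le k$ there is a number $\kappa_j$, depending on the type but not on the crossing, such that every crossing $P$ of $M_j$ from $r$ to $r'$ satisfies:
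\begin{enumerate}
\item[(a)] $|r'-r-s_j|\le\err(P)$;
\item[(b)] $c_\theta(P)\ge\kappa_j-\theta_jr+w_j\err(P)$, with equality if $\err(P)=0$.
\end{enumerate}
Moreover, if $|r|\le R-jN$, then some crossing of $M_j$ from $r$ has error $0$.
\end{lemma}

\begin{proof}
For $j=0$ the claims hold with $\kappa_0=0$. Let $j\ge1$. Split $P$ into a crossing $P_1$ of $A\overline{M_{j-1}}$ from $r$ to $r_1$, an edge $r_1\to r_1+u$ of $S_j$, and a crossing $P_2$ of $(A+1)M_{j-1}$ from $r_1+u$ to $r'$. Write
$$E_1=\err(P_1),\qquad E_2=\err(P_2),\qquad \Delta=u-s_j,\qquad \delta=r_1-r+s_{j-1}.$$
Then $\err(P)=E_1+|\Delta|+E_2$.

The path $P_1$ corresponds to a crossing of $M_{j-1}$ from $-r$ to $-r_1$. By induction, $|\delta|\le E_1$ and $|r'-r_1-u-s_{j-1}|\le E_2$. Part (a) follows, since
$$r'-r-s_j=(r'-r_1-u-s_{j-1})+\delta+\Delta.$$

For part (b), induction gives
\begin{align*}
c_\theta(P_1)&\ge A\bigl(\kappa_{j-1}+\theta_{j-1}r+w_{j-1}E_1\bigr),\\
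c_\theta(P_2)&\ge(A+1)\bigl(\kappa_{j-1}-\theta_{j-1}(r_1+u)+w_{j-1}E_2\bigr).
\end{align*}
Let $f(u)=w_ju^2/2-\theta_{j-1}u$ and $\lambda=A\theta_{j-1}+\theta_j$. By~\eqref{eq:residual}, we have $w_jur_1=(\theta_{j-1}-\theta_j)r_1+w_j\Delta r_1$. Adding the costs of the three parts of $P$ yields
$$c_\theta(P)\ge(2A+1)\kappa_{j-1}+A\theta_{j-1}r-\lambda r_1+(A+1)f(u)+w_j\Delta r_1+w_{j-1}\bigl(AE_1+(A+1)E_2\bigr).$$
Substituting $r_1=r-s_{j-1}+\delta$ turns $A\theta_{j-1}r-\lambda r_1$ into $-\theta_jr+\lambda s_{j-1}-\lambda\delta$. Define
$$\kappa_j=(2A+1)\kappa_{j-1}+(A+1)f(s_j)+\lambda s_{j-1}.$$
Then
\begin{equation}\label{eq:three}
c_\theta(P)-\kappa_j+\theta_jr\ \ge\ \bigl[Aw_{j-1}E_1-\lambda\delta\bigr]+\bigl[(A+1)(f(u)-f(s_j))+w_j\Delta r_1\bigr]+\bigl[(A+1)w_{j-1}E_2\bigr].
\end{equation}

We bound the three brackets in turn. By~\eqref{eq:residual}, $0\le\lambda\le(A+1)w_{j-1}/4\le Aw_{j-1}/2$. So the first bracket is at least $Aw_{j-1}E_1/2\ge w_jE_1$. Since $\Delta$ is an integer and $0<\theta_j<w_j/4$,
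$$f(u)-f(s_j)=w_j\Delta^2/2-\theta_j\Delta\ \ge\ w_j|\Delta|/4.$$
As $(A+1)/4=R+1$ and $|r_1|\le R$, the second bracket is at least $w_j|\Delta|$. The third is at least $w_jE_2$. This proves the inequality in (b). If $\err(P)=0$, then both inductive bounds are equalities and $\delta=\Delta=0$, so both sides of~\eqref{eq:three} are zero.

Finally, let $|r|\le R-jN$. By induction there is an error-free $P_1$ from $r$, and it ends at $r_1=r-s_{j-1}$. Since $|r_1+s_j|\le|r|+N\le R-(j-1)N$, the edge that guesses $s_j$ exists, and an error-free $P_2$ follows it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Add a source and a sink to $M_k$. The source has an edge with label $(0,0)$ to vertex $0$ of the first layer, and an edge with label $(0,2\sigma)$ to vertex $1$. Every vertex of the last layer has an edge with label $(0,0)$ to the sink.

\paragraph{Canonical paths.}
Fix a type $(\vec s,i)$. By Lemma~\ref{lem:crossing}, a source--sink path $P$ that enters $M_k$ at $r\in\{0,1\}$ has cost at least
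$$\kappa_k+(2\sigma-2i-1)\,r+w_k\err(P),$$
with equality if it has no error. Since $R-kN=1$, there is an error-free path for each of the two values of $r$, and it is unique. Also $2\sigma-2i-1\ne0$. So exactly one path is cheapest: it has no error, and it enters at $r=1$ exactly when $\sigma\le i$. Its guesses reveal $\vec s$, which proves Property~3.

\paragraph{Labels.}
The graph has $O(1)$ layers, and $A,R=O(N)$. Each copy of $M_0$ is scaled by at most $(A+1)^k$, so $|x(e)|=O(N^{k+1})$. Each copy of $S_j$ is scaled by at most $(A+1)^{k-j}$, so its edges satisfy
$$|y(e)|=O\bigl(N^{k-j}w_jN^3\bigr)=O\bigl(TN^{2k-2j+3}\bigr)=O\bigl(TN^{2k+1}\bigr).$$
As $W=\Theta(TN^k)$, Property~2 holds when $X$ is a large enough constant multiple of $N^{k+1}$.

\paragraph{Degrees.}
So far there are $O(N)$ vertices, with in-degrees and out-degrees at most $2R+1$. Let $D=\lceil\log_2(2R+1)\rceil$. Replace each vertex $v$ by an edge $v^-\to v^+$, a complete binary tree of depth $D$ directed toward $v^-$, and one directed away from $v^+$. All these edges have label $(0,0)$. Each old edge $(v,v')$ keeps its label, and now joins a leaf of the out-tree of $v$ to a leaf of the in-tree of $v'$. No leaf is used twice.

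Take the minus copies of the old source and sink as the new source and sink, and delete all vertices that lie on no source--sink path. The result is layered and satisfies Property~1. Its source--sink paths correspond bijectively to the old ones and carry the same nonzero labels, so Properties~2 and~3 persist.
\end{proof}

\section{From Gadgets to Critical Paths}\label{sec:chain}

We now connect many gadgets in series, and then state the counting argument used by both lower bounds.

\subsection{The Chain}

Fix a constant $d\ge1$. Let $T\ge2$ be a power of two and let $L=T^d$. Theorems~\ref{thm:main} and~\ref{thm:hopset} use only $d=1$.

For $t\in\lrb L$, \emph{block} $t$ consists of $d$ copies of $Q_{\sigma_t}$ in series, with the sink of each copy identified with the source of the next. The \emph{chain} $\mathcal C$ consists of blocks $0,\dots,L-1$ in series. Block $t$ runs from a vertex $z_t$ to a vertex $z_{t+1}$. The chain is layered, has maximum degree at most $3$, and has $O(LN^2)$ vertices.

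Edges of $\mathcal C$ have labels in $\mathbb Z^{d+1}$. An edge $e$ in the $h$-th copy of a block has $x(e)$ in coordinate $h$, has $y(e)$ in coordinate $d+1$, and has $0$ elsewhere. A \emph{direction} is a $d$-tuple of types. There are $N^{dk}L$ directions. For a direction whose types have slopes $\theta^{(1)},\dots,\theta^{(d)}$, the cost of a label $(x_1,\dots,x_d,y)$ is $y-\sum_h\theta^{(h)}x_h$.

\begin{lemma}\label{lem:chain}
Every direction has a unique cheapest path from $z_0$ to $z_L$, called its canonical path. For $1\le g\le L$, a path across $g$ consecutive blocks is contained in the canonical paths of at most $4^dL/g$ directions.
\end{lemma}

\begin{proof}
On the $h$-th copy in each block, the cost is $c_{\theta^{(h)}}$. Every path from $z_0$ to $z_L$ crosses all the copies. So the unique cheapest path is the concatenation of the canonical paths given by Lemma~\ref{lem:gadget}.

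Suppose that two directions have the same canonical path on $g$ consecutive blocks. By Property~3, for each $h$ their $h$-th types have the same digits, and their values of $i$ are equivalent in the sense of Observation~\ref{obs:reversal}. At most $\max\{1,4T/g\}^d\le4^dL/g$ directions can agree in this way.
\end{proof}

\subsection{Counting Shortcuts}

The next lemma is a form of the potential argument of Bodwin and Hoppenworth~\cite{BH}.

\begin{definition}
A family $\mathcal P$ of paths in an unweighted graph is \emph{$(L,C)$-spread} if there is a set of pairwise nonadjacent vertices, called \emph{junctions}, with two properties. Every member of $\mathcal P$ contains exactly $L+1$ junctions, including its two endpoints. Every subpath of a member that contains $g+1\ge2$ junctions is contained in at most $CL/g$ members.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\mathcal P$ be an $(L,C)$-spread family in $G$, and suppose that one of the following holds.
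\begin{enumerate}
\item $G$ is acyclic, every member of $\mathcal P$ is the only path between its endpoints, and $H$ is a shortcut set of diameter at most $L/2$.
\item Every member of $\mathcal P$ is the only shortest path between its endpoints, and $H$ is an exact hopset of hopbound at most $L/2$.
\end{enumerate}
Then $|H|\ge|\mathcal P|/(2C)$.
\end{lemma}

\begin{proof}
For $\pi\in\mathcal P$, choose a path of at most $L/2$ edges in $G\cup H$ between the endpoints of $\pi$. In the second case, choose it to have the same length as $\pi$. Replacing its edges from $H$ by shortest paths of $G$ must give $\pi$. So the chosen edges cut $\pi$ into at most $L/2$ pieces.

The junctions divide $\pi$ into $L$ segments. Let the \emph{span} of a piece be the number of segments it contains. Every segment lies within a piece unless a cut point is in its interior. Hence the spans of the pieces of $\pi$ add up to at least $L/2$.

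An edge of $G$ has span $0$. The piece belonging to an edge of $H$ is the only path, or the only shortest path, between the endpoints of that edge. It is therefore the same for every $\pi$ that uses the edge. If its span is $g\ge1$, then it lies on at most $CL/g$ members, and it contributes at most $CL$ to the sum of all spans. Thus $|\mathcal P|\,L/2\le CL\,|H|$.
\end{proof}

\section{Shortcut Set Lower Bound}\label{sec:shortcut}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $k\ge3$ be a constant, and put $a=(d+2)k+d+3$. Since $da/(dk-2)$ tends to $d+2$ as $k$ grows, we may fix $k$ so that
\begin{equation}\label{eq:k}
\frac{da}{dk-2}\le d+2+\varepsilon.
\end{equation}
The parameters $N$ and $T$ are chosen at the end of the proof.

\paragraph{Vertices and edges.}
Let $B$ be the set of points of $\mathbb Z^{d+1}$ whose first $d$ coordinates have absolute value at most $LX$ and whose last coordinate has absolute value at most $dLWX$. By Property~2 of Lemma~\ref{lem:gadget}, the label of every path of $\mathcal C$ lies in $B$.

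The graph $G$ has vertex set $V(\mathcal C)\times(B+B)$. For every edge $(v,v')$ of $\mathcal C$ with label $\vec q$, it has the edges $(v,\vec p)\to(v',\vec p+\vec q)$ whenever both endpoints exist. Then $G$ is acyclic and has maximum degree at most $3$. Using $X=\Theta(N^{k+1})$, $W=\Theta(TN^k)$ and $L=T^d$, we get
$$L\,|B|=\Theta\bigl(L^{d+2}X^{d+1}W\bigr)=\Theta\bigl(T^{(d+1)^2}N^{a-2}\bigr).$$
Hence $G$ has at most $C_1T^{(d+1)^2}N^a$ vertices, for a constant $C_1$.

\paragraph{Critical paths.}
For every direction and every $\vec p\in B$, the canonical path of the direction lifts to a path of $G$ that starts at $(z_0,\vec p)$. Let $\mathcal P$ be the family of these lifts. Different directions have different canonical paths, because all $T$ thresholds occur in $\mathcal C$. So $|\mathcal P|=N^{dk}L\,|B|$.

Let $\pi\in\mathcal P$, and let $\pi'$ be a path of $G$ with the same endpoints. The projections of $\pi$ and $\pi'$ to $\mathcal C$ have the same label, and hence the same cost in the direction of $\pi$. By Lemma~\ref{lem:chain} the projections are equal, and so $\pi'=\pi$.

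Take the vertices $(z_t,\vec p)$ as junctions. A subpath with $g+1$ junctions crosses $g$ consecutive blocks, so by Lemma~\ref{lem:chain} it is compatible with at most $4^dL/g$ directions. A critical path is determined by its direction and any one of its vertices. Thus $\mathcal P$ is $(L,4^d)$-spread. By Lemma~\ref{lem:count}, every shortcut set of diameter at most $L/2$ satisfies
\begin{equation}\label{eq:size}
|H|\ge c_2\,T^{(d+1)^2}N^a\cdot N^{dk-2}
\end{equation}
for a constant $c_2>0$.

\paragraph{Parameters.}
Let $N=\lceil C_3K^{1/(dk-2)}\rceil$, where $C_3\ge2$ is a large constant. Let $T\ge2$ be the largest power of two with $C_1T^{(d+1)^2}N^a\le n$, and pad $G$ to $n$ vertices with isolated vertices. If no such $T$ exists, then $n=O(N^a)$. In that case the claimed bound is $O(1)$ by~\eqref{eq:k}, and a graph with one edge suffices.

By maximality, $T^{(d+1)^2}N^a>n/(2^{(d+1)^2}C_1)$. For large enough $C_3$, the right-hand side of~\eqref{eq:size} therefore exceeds $Kn$. So every shortcut set of size at most $Kn$ has diameter greater than
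$$\frac{T^d}{2}=\Omega\!\left(\Bigl(\frac{n^d}{N^{da}}\Bigr)^{1/(d+1)^2}\right).$$
By~\eqref{eq:k} we have $N^{da}=O(K^{d+2+\varepsilon})$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Apply Theorem~\ref{thm:tradeoff} with $d=1$, $\varepsilon=1$, and $3K/2$ in place of $K$. The graph has $m\le3n/2$ edges, so a shortcut set of size at most $Km$ has size at most $(3K/2)n$. Its diameter is $\Omega((n/K^4)^{1/4})=\Omega(n^{1/4}/K)$.
\end{proof}

\section{Consequences for Exact Hopsets}\label{sec:hopsets}

Any hopset with finite stretch for a directed graph is also a shortcut set, so Theorem~\ref{thm:tradeoff} applies to such hopsets directly. Exact hopsets allow a smaller graph, because the length of a path can record part of its label.

\subsection{Replacing a Coordinate by Path Length}

We store the first coordinate only modulo $X$, and turn its carries into edge lengths. This saves a factor of $L$ in the number of vertices.

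\begin{proof}[Proof of Theorem~\ref{thm:hopset}]
Take the chain $\mathcal C$ with $d=1$, so that $L=T$ and directions are types. For each edge $e$, let $\hat y(e)=y(e)-2Wx(e)$. The values $|\hat y(e)|$ add up to at most $3WX$ along any path within a block. For a type with slope $\theta$, let $\omega=2W-\theta$. Then
\begin{equation}\label{eq:shear}
c_\theta(e)=\hat y(e)+\omega\,x(e),\qquad \omega>W.
\end{equation}

\paragraph{Vertices and edges.}
The \emph{main vertices} of $G$ are the triples $(v,\xi,\eta)$ with $v\in V(\mathcal C)$, $\xi\in\lrb X$, and $\eta$ an integer with $|\eta|\le6LWX$. For an edge $e=(v,v')$ of $\mathcal C$ and $\xi\in\lrb X$, write
$$\xi+x(e)=\xi'+\gamma X\qquad\text{with }\xi'\in\lrb X.$$
The \emph{carry} $\gamma$ lies in $\{-1,0,1\}$, since $|x(e)|\le X$. Join $(v,\xi,\eta)$ to $(v',\xi',\eta+\hat y(e))$, whenever both exist, by a new undirected path with $4+\gamma$ edges. We call this path a \emph{link}.

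For each $e$, the map $(\xi,\eta)\mapsto(\xi',\eta+\hat y(e))$ is injective. So $G$ has maximum degree at most $3$. It has $O(LN^2\cdot X\cdot LWX)=O(L^3N^{3k+4})$ vertices.

\paragraph{Critical paths.}
For every type and every main vertex $(z_0,\xi,\eta)$ with $|\eta|\le3LWX$, lift the canonical path of the type from that vertex. This gives a family $\mathcal P$ of $\Omega(N^kL\cdot X\cdot LWX)=\Omega(L^3N^{4k+2})$ paths. By the injectivity above, a member is determined by its type and any one of its main vertices. Taking the main vertices above $z_0,\dots,z_L$ as junctions, Lemma~\ref{lem:chain} shows that $\mathcal P$ is $(L,4)$-spread.

\paragraph{Uniqueness.}
Fix $\pi\in\mathcal P$ with slope $\theta$. Let $\phi(v)$ be the least $c_\theta$-cost of a path from $z_0$ to $v$ in $\mathcal C$. For an edge $e=(v,v')$ of block $t$, let $\bar c(e)=\phi(v)+c_\theta(e)-\phi(v')\ge0$. Both $\phi(v)+c_\theta(e)-\phi(z_t)$ and $\phi(v')-\phi(z_t)$ are costs of paths within block $t$. By Property~2, each has absolute value at most $WX+\theta X\le2WX$. Hence
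\begin{equation}\label{eq:reduced}
0\le\bar c(e)\le4\omega X.
\end{equation}

Let $\pi'$ be a simple path of $G$ with the same endpoints as $\pi$. It is a sequence of whole links, of which some number $b$ are traversed backward. If $\pi$ has $\Lambda$ links, then $\pi'$ has $\Lambda+b$ forward links, because $\mathcal C$ is layered. A \emph{signed sum} along $\pi'$ counts forward links with a plus sign and backward links with a minus sign. Let $\Gamma$ and $\Gamma'$ be the signed sums of the carries along $\pi$ and $\pi'$.

The two paths have the same endpoints. So their signed sums of $\hat y$ are equal, and their signed sums of $x$ differ by $X(\Gamma'-\Gamma)$. By~\eqref{eq:shear}, their signed sums of $c_\theta$ differ by $\omega X(\Gamma'-\Gamma)$. The sum for $\pi$ is $\phi(z_L)$, and the sum for $\pi'$ is $\phi(z_L)$ plus its signed sum of $\bar c$. Therefore~\eqref{eq:reduced} gives $\Gamma'-\Gamma\ge-4b$.

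The length of $\pi$ is $4\Lambda+\Gamma$. Every carry is at least $-1$, so the length of $\pi'$ is at least
$$4(\Lambda+2b)+\Gamma'-2b\ \ge\ 4\Lambda+\Gamma+2b.$$
Thus $\pi'$ is longer than $\pi$ when $b\ge1$. When $b=0$ and $\pi'\ne\pi$, the projection of $\pi'$ is a directed path of $\mathcal C$ other than the canonical one. Its cost is strictly larger by Lemma~\ref{lem:chain}, so $\Gamma'>\Gamma$, and again $\pi'$ is longer. Hence $\pi$ is the only shortest path between its endpoints.

\paragraph{Parameters.}
By Lemma~\ref{lem:count}, every exact hopset of hopbound at most $L/2$ has $\Omega(L^3N^{3k+4}\cdot N^{k-2})$ edges. Fix $k\ge3$ with $(3k+4)/(3k-6)\le1+\varepsilon$. As in Section~\ref{sec:shortcut}, take $N=\lceil C_4K^{1/(k-2)}\rceil$ for a large constant $C_4$. Let $L$ be the largest power of two for which the bound $O(L^3N^{3k+4})$ on the number of vertices is at most $n$, and pad with isolated vertices. If there is no such $L\ge2$, the claim is trivial. Otherwise, hopbound $L/2$ requires more than $Kn$ edges, and
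$$L=\Omega\bigl((n/N^{3k+4})^{1/3}\bigr)=\Omega\bigl(n^{1/3}/K^{1+\varepsilon}\bigr).$$

Orienting every link forward makes $G$ acyclic, and every critical path remains the only shortest path between its endpoints. This gives the directed statement.
\end{proof}

\subsection{Discussion: Comparison with the Upper Bounds}

The lower bounds for the budgets $O(n)$ and $O(m)$ now have the same exponent $1/4$. We do not close the remaining gap to the $\tilde O(n^{1/3})$ upper bound of~\cite{KP}. For exact hopsets in unweighted graphs, Theorem~\ref{thm:hopset} similarly leaves a gap to the $\tilde O(\sqrt n)$ bound obtained by sampling~\cite{UY}. Our arguments also do not cover shortcuts with Steiner vertices, for which polynomial lower bounds were proved in~\cite{Test}.

Smaller planar labels cannot improve the exponent. For $d=1$, the labels of the $N^kL$ canonical paths are the vertices of a convex lattice polygon. A convex lattice polygon with $M\ge3$ vertices has area $\Omega(M^3)$~\cite{Andrews}, so this polygon has area $\Omega(N^{3k}L^3)$. Our box $B$ has $O(N^{3k+2}L^3)$ points, which is within a factor $O(N^2)$ of this limit.

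\end{document}
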